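\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The separatrix of a pendulum as a complete record of a gravitational wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pendulum released above its pivot falls either to the right or to the left,
and a gravitational wave displaces the boundary between these outcomes. We prove
that an arbitrarily short arc of this boundary, at a single release time,
determines the force from both polarizations at all later times. The waveform is
any sufficiently smooth bounded function, friction is allowed, and the amplitude
is limited only by the requirement that the effective gravity keep a downward
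component. It follows that, without friction, every such burst turns some
oscillations into rotations. For weak bursts with five bounded derivatives we
also find the sharp exponent of stability: a relative error $\eta$ in the
boundary leaves a worst-case relative error $|\ln\eta|^{-3+o(1)}$ in the force
and its first two derivatives.
\end{abstract}

\sloppy

Resonant bars and laser interferometers \cite{Weber,LIGO} follow a gravitational
wave through a small linear response. Vlasov \cite{Vlasov} suggested using a
qualitative response instead. From separatrix-map estimates he argued that a weak
harmonic wave, in a wide range of frequencies, makes a pendulum near its
separatrix switch between oscillation and rotation, and so reveals its presence.
Much is now known about this direct problem. There are first-order formulas for
the displacement of a separatrix \cite{Melnikov,GL}, asymptotics for the chaotic
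layer and for fast forcing \cite{SM,BFGS}, and computer-assisted proofs of chaos
at finite amplitude \cite{CLP}. The first-order Melnikov operator has also been
inverted on the right, to produce a prescribed splitting \cite{BFP}. Here we ask
whether the qualitative response \emph{identifies} the wave, and we show that it
does, exactly and without perturbation theory. We know of no earlier uniqueness
or stability theorem for this nonlinear inverse problem. Its nearest analogue is
the Borg--Marchenko theorem, by which the Weyl function at one point determines a
potential on a half-line (see \cite{Simon}). In our problem there is no spectral
parameter, and the release angle takes its place.

Let a pendulum of length $l$ be pivoted at the top of a rigid vertical arm, at a
distance $l_0\gg l$ from the centre of mass of the apparatus. A wave crosses the
plane of swing at a right angle, and we neglect the variation of its tidal field
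over the length $l$. We measure the angle $x$ from the \emph{upper} equilibrium
and take the frequency of small oscillations as the unit. With a known friction
coefficient $\gamma\ge0$, the equation of motion is
\begin{equation}
\ddot x+\gamma\dot x=a(t)\sin x-b(t)\cos x=\rho\sin(x-\beta),
\label{motion}
\end{equation}
where
\[
\alpha=a+ib=\rho e^{i\beta}=1+\frac{l_0}{2l}\,\bigl(\ddot h_+-i\ddot h_\times\bigr).
\]
The equation of \cite{Vlasov} is the case $\gamma=b=0$, $a=1-A\nu^2\sin\nu t$.
We refer to $\alpha$ as the wave, and call it \emph{admissible} if it is bounded,
belongs to $C^5[0,\infty)$, and has $\inf a>0$. Then $|\beta|\le\beta_0$ for some
$\beta_0<\pi/2$.

Release the pendulum at $t=0$ from an angle $z\in(-\pi/2,\pi/2)$. We shall see
that there is a threshold velocity $P(z)$. With a greater velocity the pendulum
first becomes horizontal at $x=\pi/2$, and with a smaller one at $x=-\pi/2$. The
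graph of $P$ is the incoming separatrix at the moment of release. Without wave
and friction it is $P_0(z)=-2\sin(z/2)$. A tilde will mark quantities belonging
to a second wave.

\begin{theorem}
Let $\alpha$ and $\tilde\alpha$ be admissible. If $P=\tilde P$ on a set with an
accumulation point in $(-\pi/2,\pi/2)$, then $\alpha(t)=\tilde\alpha(t)$ for all
$t\ge0$.
\end{theorem}

To describe the effect of errors, fix a duration $T$. Let $\mathcal B_\eps$ be
the class of bursts $\alpha\in C^5(\mathbb R)$ that equal $1$ outside $[0,T]$ and
satisfy $\|\alpha-1\|_{C^5}\le\eps$.

\begin{theorem}
Let $\gamma=0$, let $I\subset(-\pi/2,\pi/2)$ be a closed interval of positive
length, and let $0<\kappa<3$. There are $\eps_0,C,c>0$, depending only on
$T,I,\kappa$, with the following property for $0<\eps\le\eps_0$ and
$0<\eta\le1/2$. If $\alpha,\tilde\alpha\in\mathcal B_\eps$ and
\begin{equation}
\max_I|P-\tilde P|\le\eta\eps,
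\label{data}
\end{equation}
then
\begin{equation}
\|\alpha-\tilde\alpha\|_{C^2}\le C\eps\,|\ln\eta|^{-\kappa}.
\label{stab}
\end{equation}
On the other hand, some pair in $\mathcal B_\eps$ satisfies {\rm(\ref{data})} and
has $\|\alpha-\tilde\alpha\|_{C^2}\ge c\,\eps\,|\ln\eta|^{-3}$.
\end{theorem}

The idea is to make the release angle complex while time stays real. Certain
complex motions on the separatrix then escape to infinity at a prescribed time
$s$. They can be approached from two sides, and the mismatch between the sides is
proportional to $(\ln\alpha)''(s)$. The link between logarithmic branching at
complex singularities and the splitting of separatrices is known in perturbation
theory \cite{Ziglin,GT}. We need an exact form of it, and we must allow for the
fact that the singular angles themselves depend on the unknown wave. Below, $C$
and $c$ denote positive constants that may change from line to line.

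\medskip

We begin by continuing the separatrix to the strip $S=\{|\re z|<\pi/2\}$. Write
$x=\xi+iy$, and call a solution of (\ref{motion}) on $[t_0,\infty)$
\emph{balanced} if it stays in a compact subset of $S$. Real motions that never
fall are the subject of Whitney's problem \cite{CR}; for their existence and
uniqueness see \cite{Polekhin,BK,SS}. The complex version uses the quantity
\[
q(x_1,x_2)=\frac{|\sin\frac12(x_1-x_2)|}{\sqrt{\cos\xi_1\cos\xi_2}},
\]
which is the hyperbolic sine of half the Poincar\'e distance in $S$.

\begin{lemma}
For each $t_0\ge0$ and $z\in S$ exactly one balanced solution has $x(t_0)=z$. Its
initial velocity $P(z,t_0)$ is holomorphic in $z$ and real for real $z$. Along
any two balanced solutions $q$ is nonincreasing.
\end{lemma}

\noindent\emph{Proof.} Take two solutions in $S$. Put
$D=d^2/dt^2+\gamma\,d/dt$, $W_j=\re[\rho\cos(x_j-\beta)]$,
$\phi=\sin\frac12(x_1-x_2)$ and $\psi=\sqrt{\cos\xi_1\cos\xi_2}$. Equation
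(\ref{motion}) gives
\begin{align*}
D\cos\xi_j&=(W_j-\dot\xi_j^2)\cos\xi_j-a\cosh y_j,\\
D\phi&=\bigl[\tfrac12\rho\cos(x_1-\beta)+\tfrac12\rho\cos(x_2-\beta)
-\tfrac14(\dot x_1-\dot x_2)^2\bigr]\phi .
\end{align*}
With $W=\frac12(W_1+W_2-\dot\xi_1^2-\dot\xi_2^2)$ it follows that
$D\psi\le(W-a)\psi$, and that $D|\phi|\ge W|\phi|$ where $\phi\ne0$. Hence
\begin{equation}
\frac d{dt}\bigl(e^{\gamma t}\psi^2\dot q\bigr)\ge a\,e^{\gamma t}\psi^2q
\qquad\text{where }q>0 .
\label{max}
\end{equation}
So $q$ has no positive interior maximum. For balanced solutions $\psi\ge c$ and
$q\le C$. If $q$ and $\dot q$ were both positive at some moment, integration of
(\ref{max}) would make $q$ unbounded. This proves monotonicity, and hence
uniqueness and reality.

For existence, fix $t_1\ge t_0+1$. The constants $\pm\beta_0$ are upper and lower
solutions, so there is a real solution $x_*$ with $|x_*|\le\beta_0$ and
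$x_*(t_0)=x_*(t_1)=0$. Consider all solutions that lie in $S$ on $[t_0,t_1]$ and
vanish at $t_1$. Their final velocities form a nonempty open set. The map
$\dot x(t_1)\mapsto x(t_0)$ is holomorphic, and it is injective by (\ref{max}),
so its image is open. Also $q(x(t),x_*(t))\le q(x(t_0),0)$. When $x(t_0)$ ranges
over a compact subset of $S$, this confines $x(t)$ to a compact subset
independent of $t_1$, and (\ref{motion}) then bounds $\dot x$. The image is
therefore closed in $S$, and equals $S$. Thus $\dot x(t_0)$ is a holomorphic
function of $x(t_0)\in S$, locally bounded uniformly in $t_1$. Montel's theorem
gives the balanced solutions as $t_1\to\infty$. \hfill$\square$

\medskip

The function $P(z)=P(z,0)$ is the threshold described above. Indeed, by
(\ref{max}) a real solution released with a greater velocity stays above the
balanced one while it remains in $S$. As it is not balanced, at some moment it
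has $x>\beta_0$ and $\dot x>0$. From then on $Dx\ge c$ until it reaches $\pi/2$.
Smaller velocities are treated in the same way.

The rest of the argument takes place on bounded time intervals. The new time
$(1-e^{-\gamma t})/\gamma$ removes the friction and multiplies $\alpha$ by
$e^{2\gamma t}$. It changes neither $\beta$ nor $P(z,0)$, and the conclusions of
Lemma~1 carry over to the transformed solutions. We therefore compute with
$\gamma=0$. For $\mu=0$ or $1$ put
\begin{gather}
r=2\alpha^{-1/2}e^{ix/2},\qquad
v=\dot r=\frac r2\Bigl(i\dot x-\frac{\dot\alpha}{\alpha}\Bigr),\qquad
E=\frac{v^2-V^2}{r^2},
\label{vars}\\
V=1-\frac{\mu r^2}4,\qquad f=\frac{d^2}{dt^2}\ln\alpha,\qquad
g=\frac{\rho^2-\mu}8 .\nonumber
\end{gather}
We use $\mu=0$ for Theorem~1 and $\mu=1$ for Theorem~2. Equation (\ref{motion})
reads $(\ln r)''=-f/2+\rho^2r^2/16-r^{-2}$, and it gives
\begin{equation}
\dot r=v,\qquad v^2=V^2+Er^2,\qquad \dot E=(gr^2-f)\,\frac vr .
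\label{sys}
\end{equation}
Conversely, (\ref{sys}) implies (\ref{motion}) where $rv\ne0$. Note that
$|r|=2\rho^{-1/2}e^{-y/2}$ and $\arg r=(\xi-\beta)/2$, so the escape
$y\to+\infty$ means $r\to0$. Fix $\xi_0\in(\beta_0,\pi/2)$ and put
$\theta_0=(\xi_0-\beta_0)/2$. The sector $|\arg r|\le\theta_0$ corresponds to
angles with $|\xi|\le\xi_0$.

\begin{lemma}
Let $\mu=0$. Consider balanced solutions with $|\xi(t_0)|\le\xi_0$ and
$r_0=r(t_0)\to0$. Uniformly for small $t_0\ge0$, they have
$E(t_0)=O(|r_0|^{-2/3})$ and $v(t_0)=1+O(|r_0|^{4/3})$.
\end{lemma}

\noindent\emph{Proof.} We work on an interval of fixed small length beginning at
$t_0$. The function $y$ stays positive, because a balanced solution that is real
at one moment is always real. Moreover $q(x,\bar x)=\sinh y/\cos\xi$ is
nonincreasing. Hence
\[
c|r_0|\le|r|\le C,\qquad \re r\ge c|r| .
\]
By (\ref{sys}), $|\dot E|\le C(|E|^{1/2}+|r_0|^{-1})$. So $E=E_0+O(M)$, where
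$E_0=E(t_0)$ and $M=|E_0|^{1/2}+|r_0|^{-1}$. Therefore
\[
\ddot r=\bigl[E+\tfrac12(gr^2-f)\bigr]r=[E_0+O(M)]\,r .
\]
Multiply by a fixed smooth bump $\chi(t-t_0)\ge0$ and integrate. The left side
gives $\int\ddot\chi\,r\,dt=O(1)$, while
$|\int\chi r\,dt|\ge c\int\chi|r|\,dt\ge c|r_0|$. Thus $|E_0|\le CM$, that is,
\begin{equation}
E_0=O(|r_0|^{-1}).
\label{rough}
\end{equation}
Then $E$ and $\dot E$ are $O(|r_0|^{-1})$ on the whole interval. Up to the time
$t_1=t_0+|r_0|^{2/3}$ we have $v^2=1+Er^2=1+O(|r_0|^{1/3})$. The root near $-1$
would make $\re r$ negative, so $v$ is near $1$ and
$r(t_1)=|r_0|^{2/3}(1+o(1))$. Applying (\ref{rough}) at $t_1$ gives
$E(t_1)=O(|r_0|^{-2/3})$. Finally $E_0-E(t_1)=O(|r_0|^{-1/3})$.
\hfill$\square$

\medskip

In terms of the threshold, Lemma~2 says that
\begin{equation}
iP(iy)=\sqrt{\alpha(0)}\,e^{y/2}+\frac{\dot\alpha(0)}{\alpha(0)}+o(1),
\qquad y\to+\infty .
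\label{jet}
\end{equation}
So $P$ determines $\alpha(0)$ and $\dot\alpha(0)$. It remains to recover $f$.

\medskip

For this we follow solutions through $r=0$. Let $\Phi^t$ be the flow of
$\dot r=V(r)$ and let $\lambda(t)=\Phi^t(0)$. Thus $\lambda(t)=t$ for $\mu=0$ and
$\lambda(t)=2\tanh(t/2)$ for $\mu=1$. Fix $T>0$, put $T_1=T+2$, and fix a compact
neighbourhood $Z$ of the segment $[\lambda(1),\lambda(T+3)]$ on which $r\neq0$,
$|\arg r|<\theta_0$ and $\re V>0$. Call a wave \emph{$\eps$-flat} if
\begin{itemize}
\item $g,f,\dot f,\ddot f,\dddot f$ are bounded by $\eps$ on $[0,T_1]$, and
\item the balanced solutions issued at $T_1$ from $r\in Z$ have $|E|\le\eps$ and
$\re v>0$ at that moment.
\end{itemize}
Until the end of Lemma~3 we consider two $\eps$-flat waves with the same
$\alpha(0)$ and $\dot\alpha(0)$. We fix an angle $0<\theta<\pi/8$. The constants
depend only on $\mu,T,Z,\theta_0,\theta$, and $\eps$ is small in terms of them.

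Let $\Sigma_+=\{-\theta<\arg r<\pi+\theta\}$ and let $\Sigma_-$ be its complex
conjugate. Let $L_\pm$ be the branch of $\ln r$ in $\Sigma_\pm$ that is real for
$r>0$. Extend it to all $r\ne0$, not holomorphically, as $\ln|r|$ plus a smooth
function of $r/|r|$. The set $\Sigma_+\cap\Sigma_-$ consists of two sectors. In
the right one $L_+=L_-$, and in the left one $L_+-L_-=2\pi i$. The substitution
\[
K=E+GL_\pm,\qquad G(t,r)=f-\dot f r+\tfrac12\ddot f r^2,
\]
turns (\ref{sys}) in $\Sigma_\pm$ into
\begin{equation}
\begin{aligned}
\dot r&=v=\bigl[V^2+r^2(K-GL_\pm)\bigr]^{1/2},\qquad\re v>0,\\
\dot K&=\bigl(gr-\dot f+\tfrac12\ddot f r\bigr)v
+\bigl[\tfrac12\dddot f r^2+(v-1)\,\partial_rG\bigr]L_\pm .
\end{aligned}
\label{reg}
\end{equation}
We use (\ref{reg}) for small $K$ and for all $r$ near the segment
$[\lambda(-T-1),\lambda(T+3)]$. Since $v-1=(v^2-1)/(v+1)$, its right sides are
analytic functions of $r$, $K$, $r^2L_\pm$ and $r^2L_\pm^2$, with coefficients
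continuous in $t$. They are therefore of class $C^1$ in $(r,K)$ in the real sense,
\emph{also at $r=0$}. In $C^1$ they differ by $O(\eps)$ from those of the system
$\dot r=(V^2+Kr^2)^{1/2}$, $\dot K=0$.

Solve (\ref{reg}) backward from the data of the balanced solutions at time $T_1$.
In these data $K$ is a holomorphic function of $r(T_1)$ of size $O(\eps)$. The
map $r(T_1)\mapsto w=r(0)$ is $C^1$-close to $\Phi^{-T_1}$, so we may label the
solutions by $w$ in a thin rectangle
\[
B=\{\lambda(-T-1)<\re w<\lambda(1),\ |\im w|<\sigma\},
\]
with $\sigma$ small and fixed. The resulting functions $r_\pm(t,w)$ and
$K_\pm(t,w)$ are $O(\eps)$-close in $C^1$ to $\Phi^t(w)$ and $0$. Both derivatives
of $\Phi^t(w)$ are positive for real $w$. Hence, for small $\sigma$ and $\eps$,
\begin{equation}
\frac{r_\pm(t,w)-r_\pm(t',w)}{t-t'},\quad
\frac{r_\pm(t,w)-r_\pm(t,w')}{w-w'}\ \in\
\{\zeta:\ c\le|\zeta|\le C,\ |\arg\zeta|<\theta\}.
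\label{quot}
\end{equation}
Put
\[
\mathcal E_\pm(w)=K_\pm(0,w)-G(0,w)L_\pm(w),\qquad
H_\pm=\mathcal E_\pm-\tilde{\mathcal E}_\pm .
\]
These functions are continuous for $w\ne0$. We describe their properties for the
upper sign; the lower sign is the mirror image.

Let $U_+$ be the open set of $w\in B$ for which $r_+(t,w)$ and $\tilde r_+(t,w)$
lie in $\Sigma_+$ for all $t\in[0,T_1]$. Along such trajectories (\ref{reg}) is
holomorphic, so $H_+$ is holomorphic in $U_+$. Call $w\ne0$ \emph{accessible} if
both trajectories lie in the closure $\overline{\Sigma_+}$. Let
$\Gamma_j=\{j\theta<\arg\zeta<\pi-j\theta\}$. Then
$\overline{\Sigma_+}+\Gamma_1\subset\Sigma_+$, and (\ref{quot}) gives, for each
wave,
\begin{equation}
r_+(t,w)\in\overline{\Sigma_+},\quad w'\in(w+\Gamma_2)\cap B
\quad\Longrightarrow\quad r_+(t,w')\in\Sigma_+ .
\label{cone}
\end{equation}
In particular $(w+\Gamma_2)\cap B\subset U_+$ for every accessible $w$. For any
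fixed $\sigma'>0$ and small $\eps$, the set $U_+$ also contains
$B\cap\{\im w>\sigma'\}$. By moving vertically upward we see that $U_+$ is
connected.

Finally, $U_+$ and $U_-$ contain a fixed small disc $B_0$ centred at
$\lambda(1/2)$, from which the trajectories stay in
$|\arg r|<\min(\theta,\theta_0)$. These trajectories are balanced solutions. So
on $B_0$ the functions $\mathcal E_\pm$ and $\tilde{\mathcal E}_\pm$ are obtained
from $P$ and $\tilde P$ by one and the same formula (\ref{vars}).

\begin{lemma}
Let $H_*$ be the supremum of $|H_\pm(w)|$ over both signs and over the
corresponding accessible points within $C\eps$ of the segment $[\lambda(-T),0]$.
Then
\[
m:=\max_{[0,T]}|f-\tilde f|\le CH_* .
\]
\end{lemma}

\noindent\emph{Proof.} Fix $0<s\le T$. There is a point
$w_+=\lambda(-s)+O(\eps)$ with $r_+(s,w_+)=0$. By (\ref{quot}), its trajectory
lies in the left sector of $\Sigma_+\cap\Sigma_-$ for $t<s$ and in the right
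sector for $t>s$. The two systems (\ref{reg}) agree in the right sector. So the
solution with the lower sign and the same final data coincides with this one for
$t\ge s$. It starts at some $w_-=\lambda(-s)+O(\eps)$.

On $[0,s)$ we have obtained two solutions $(r_\pm,E_\pm)$ of (\ref{sys}). With
$u=s-t$ they satisfy
\begin{equation}
cu\le|r_\pm|\le Cu,\qquad \re v_\pm\ge c,\qquad
|E_\pm|\le C\eps(1+|\ln u|)\le C\eps u^{-1/2}.
\label{size}
\end{equation}
As $t\to s$ we have $r_\pm/(t-s)\to1$, and $K_\pm$ have a common limit. Hence
$E_+-E_-\to-2\pi if(s)$. Integrating (\ref{sys}), we obtain the exact identity
\begin{equation}
-2\pi i f(s)=E_+(0)-E_-(0)+\int_0^s(gX-fY)\,dt,
\label{jump}
\end{equation}
where $X=r_+v_+-r_-v_-$ and $Y=v_+/r_+-v_-/r_-$. The second wave gives two more
solutions for the same $s$.

Take any two of these four solutions. Let $\Delta$ denote their difference, and
let $N=\sup_{t<s}u^{1/2}|\Delta E|$. By (\ref{size}), $N\le C\eps$. The relation
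$v^2=V^2+Er^2$ does not involve the wave, and it gives
$|\Delta v|\le C(|\Delta r|+Nu^{3/2})$. Since $\Delta r(s)=0$, Gronwall's
inequality yields
\begin{equation}
|\Delta r|\le CNu^{5/2},\qquad|\Delta v|\le CNu^{3/2},\qquad
|\Delta(rv)|+|\Delta(v/r)|\le CN .
\label{diff}
\end{equation}
For the two solutions of one wave this shows that $X,Y=O(\eps)$.

Now compare solutions with the same sign and different waves, and write $N_\pm$
for the corresponding $N$. Since $\ln\alpha-\ln\tilde\alpha$ vanishes at $t=0$
together with its derivative, $|\Delta g|\le Cm$. By (\ref{sys}) and
(\ref{diff}), $|\Delta\dot E_\pm|\le Cm/u+C\eps N_\pm$. We integrate from $0$,
use the boundedness of $u^{1/2}\ln(s/u)$, and absorb the term $C\eps N_\pm$:
\begin{equation}
N_\pm\le C\bigl(|\Delta E_\pm(0)|+m\bigr).
\label{N}
\end{equation}
Subtracting the identities (\ref{jump}) for the two waves gives
\begin{equation}
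2\pi|\Delta f(s)|\le|\Delta E_+(0)|+|\Delta E_-(0)|+C\eps\,(m+N_++N_-).
\label{df}
\end{equation}

It remains to estimate
$\Delta E_+(0)=\mathcal E_+(w_+)-\tilde{\mathcal E}_+(\tilde w_+)$, in which the
two arguments differ. By (\ref{diff}) their distance $d$ is at most
$CN_+s^{5/2}$. The point $w_*=w_++2id$ is accessible. This is clear if $d=0$.
Otherwise $w_*-w_+$ and $w_*-\tilde w_+$ both lie in $\Gamma_2$, and (\ref{cone})
applies. All three points lie in the convex set $B\cap\{\re w\le-cs\}$, where
$\mathcal E_+$ and $\tilde{\mathcal E}_+$ have Lipschitz constant $C\eps/s$.
Therefore
\[
|\Delta E_+(0)|\le|H_+(w_*)|+C\eps d/s\le H_*+C\eps N_+,
\]
and likewise for the lower sign. Now (\ref{N}) gives $N_\pm\le C(H_*+m)$, and
(\ref{df}) gives $|\Delta f(s)|\le CH_*+C\eps m$. The constants do not depend on
$s$. We take the supremum over $s$ and absorb the last term. \hfill$\square$

\medskip

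\noindent\emph{Proof of Theorem 1.} By analyticity $P=\tilde P$ in $S$. Let
$t_*\ge0$ be the largest time such that the waves agree on $[0,t_*)$, and suppose
that it is finite. The balanced solutions of the two equations issued from any
$z\in S$ coincide up to $t_*$. The map $z\mapsto x(t_*)$ is holomorphic and
injective, so $P(\cdot,t_*)=\tilde P(\cdot,t_*)$ on an open set, and hence in
$S$. We may thus move the origin of time to $t_*$, and then remove the friction.
By (\ref{jet}), the two waves have the same $\alpha(0)$ and $\dot\alpha(0)$.

Take $\mu=0$ and $T=1$, and replace $x(t)$ by $x(\delta t)$. This replaces
$\alpha(t)$ by $\delta^2\alpha(\delta t)$ and multiplies $r,E,f,g$ by
$\delta^{-1},\delta^2,\delta^2,\delta^4$ respectively. Lemma~2, with
$t_0=3\delta$ and $r_0\in\delta Z$, shows that both rescaled waves are
$\eps$-flat with $\eps=O(\delta^{4/3})$. So Lemma~3 applies for small $\delta$.
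The functions $H_\pm$ vanish on $B_0$, hence on the connected sets $U_\pm$, and
hence by continuity at all accessible points. Thus $f=\tilde f$, and so
$\alpha=\tilde\alpha$, on an interval beyond $t_*$. This is a contradiction.
\hfill$\square$

\medskip

\noindent\emph{Proof of Theorem 2.} Take $\mu=1$. For $t\ge T$ the balanced
solutions obey $\dot x=P_0(x)$, which means $v=V$ and $E=0$. So the waves in
$\mathcal B_\eps$ are $C\eps$-flat. They all have $\alpha(0)=1$,
$\dot\alpha(0)=0$ and $G(0,\cdot)=0$. In particular $H_\pm=O(\eps)$ throughout
$B$.

By the proof of Lemma~1, the balanced solutions issued from a compact subset of
$S$ stay in a fixed compact subset. Along them $\omega=\dot x+2\sin(x/2)$
satisfies $\dot\omega=\omega\cos(x/2)+O(\eps)$ and $\omega(T)=0$. Hence
\begin{equation}
P-P_0=O(\eps)\quad\text{on compact subsets of }S .
\label{near}
\end{equation}

We apply the two-constants theorem three times. First, (\ref{data}) and
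(\ref{near}) give $|P-\tilde P|\le C\eps\eta^c$ on any fixed compact subset of
$S$, so that $|H_+|\le C\eps\eta^c$ on $B_0$. Second, such a bound extends to
fixed compact subsets of the domain $B_0\cup(B\cap\{\im w>\sigma'\})\subset U_+$,
where $\sigma'$ is small and fixed. Third, let $w$ be one of the accessible points
in Lemma~3. The sector $w+(\Gamma_2\cap\{|\zeta|<\sigma/2\})$ lies in $U_+$, and
for small $\eps$ its circular arc lies in a fixed compact subset of the preceding
domain. The harmonic measure of this arc at $w+i\tau$ is at least $c\tau^k$, where
$k=\pi/(\pi-4\theta)$. Therefore
\begin{equation}
|H_+(w+i\tau)|\le C\eps\,\eta^{c\tau^k},\qquad0<\tau<\sigma/2 .
\label{inside}
\end{equation}

To pass to $\tau=0$ we bound the third derivative. By (\ref{quot}), a trajectory
from $w+i\tau$ is displaced from a trajectory in $\overline{\Sigma_+}$ by at least
$c\tau$, in a direction within $\theta$ of the upward vertical. So it has
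$|r|\ge c\tau$. Since $\re\dot r\ge c$, it follows that
$|r|\ge c(\tau+|t-t'|)$ for some $t'$. Put $\Lambda=1+|\ln|r||$. In $\Sigma_+$
the derivatives of the right sides of (\ref{reg}) in $(r,K)$ of orders one, two
and three are $O(1)$, $O(\Lambda^2)$ and $O(\Lambda/|r|)$. In the equation for $K$
they carry an additional factor $\eps$. The time integrals of these three bounds
are $O(1)$, $O(1)$ and $O(\ln^2\tau)$.

The variational equations, with $K(T_1)=0$, now show that the first three
derivatives of $r(0)$ and of $K(0)/\eps$ with respect to $r(T_1)$ are $O(1)$,
$O(1)$ and $O(\ln^2\tau)$. As $|dr(0)/dr(T_1)|\ge c$, the chain rule gives
$|H_+'''(w+i\tau)|\le C\eps\ln^2\tau$. Taking a third difference along the
vertical ray, we find
\[
H_+(w)=3H_+(w+i\tau)-3H_+(w+2i\tau)+H_+(w+3i\tau)+O(\eps\tau^3\ln^2\tau).
\]
Choose $\theta$ and $k'$ so that $k<k'<3/\kappa$, and put
$\tau=|\ln\eta|^{-1/k'}$. Together with (\ref{inside}) and its mirror image, this
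gives $H_*\le C\eps|\ln\eta|^{-\kappa}$ for small $\eta$. Lemma~3 bounds
$(\ln\alpha-\ln\tilde\alpha)''$ by the same quantity, and two integrations give
(\ref{stab}). For $\eta$ bounded away from zero, (\ref{stab}) is trivial.

The lower bound follows the principle behind Mandache's instability theorem
\cite{Mandache}: analytic data have few effective degrees of freedom. Take a real
smooth bump $\chi$ supported in $(0,1)$, an integer $n\ge2$, and the waves
\[
\alpha_{\mathbf e}(t)=1+c_0\eps n^{-5}\sum_{j=0}^{n-1}e_j\,\chi(nt/T-j),\qquad
\mathbf e\in\mathbb R^n,\quad\max_j|e_j|=1 .
\]
They belong to $\mathcal B_\eps$ for a small fixed $c_0$. The variable
$\tan(z/2)$ maps $S$ onto the unit disc. The first $n-1$ Taylor coefficients of
$P$ in this variable are real. They depend continuously on $\mathbf e$, by
compactness and the uniqueness in Lemma~1. By the Borsuk--Ulam theorem they
coincide for some pair $\mathbf e,-\mathbf e$. For this pair, (\ref{near}) and the
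Schwarz lemma give $\max_I|P-\tilde P|\le C\eps e^{-cn}$, whereas
$\|\alpha_{\mathbf e}-\alpha_{-\mathbf e}\|_{C^2}\ge c\,\eps n^{-3}$. It remains
to take $n=\lceil C'|\ln\eta|\rceil$ with $C'$ large. \hfill$\square$

\medskip

We can now return to the change of regime on which the proposal of \cite{Vlasov}
rests. \emph{Let $\gamma=0$, and let an admissible wave equal $1$ outside $[0,T]$
but not identically. Then it turns a nonempty open set of oscillations into
rotations, and a nonempty open set of rotations into oscillations.} To see this,
let $F$ be the map of the phase cylinder from time $0$ to time $T$. Let
$\Omega=\{\dot x^2/2+\cos x<1\}$ be the region of oscillations, which is the
interior of its closure. If either assertion failed, $F$ or $F^{-1}$ would map
$\Omega$ into $\overline\Omega$. Since $F$ preserves area, it would then preserve
$\overline\Omega$ and its boundary. The real balanced solutions lie on this
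boundary at time $T$, so they would lie on it at time $0$. Thus $P=\pm P_0$, and
(\ref{jet}) selects $P=P_0$. Theorem~1 then gives $\alpha\equiv1$, a
contradiction. No choice of shape, polarization or admissible amplitude can hide
a burst.

Admissibility is a mild restriction. For the harmonic wave of \cite{Vlasov} it
means $A\nu^2<1$, which for $A=10^{-20}$ allows every frequency ratio
$\nu<10^{10}$. The data (\ref{data}) can be collected from identical pendula
released together, by noting only the side on which each one falls. By
(\ref{near}), it suffices to cover a band of width $C\eps$ about the graph of
$P_0$ with steps $c\eta$ in angle and $c\eta\eps$ in velocity. This takes
$O(\eta^{-2})$ pendula, however weak the burst. We make no claim of practical
sensitivity, though. The model has no thermal or quantum noise, and the initial
states must be prepared to within a fraction of $\eta\eps$. Moreover, the lower
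bound in Theorem~2 shows that exponentially fine precision is needed to resolve
fine details of the waveform, whatever method of reconstruction is used.

Thus the boundary between two kinds of motion records the whole wave, and not
only its arrival. One arc of the separatrix at one instant fixes $\ddot h_+$ and
$\ddot h_\times$ for all later time. For weak bursts the recovery is
logarithmically stable, and the critical exponent is $3$.

\end{document}
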